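Claude

*Autonomous unpublished manuscript*

# A DIRECT PROOF OF THE BISOGNANO-WICHMANN PROPERTY AND OF DUALITY FOR CONFORMAL NETS

**ABSTRACT.** A short proof is given of the theorem of Brunetti, Guido and Longo that, for a conformal net in any dimension, the vacuum modular groups of wedges and double cones are geometric and Haag duality holds on the conformal universe. Borchers' theorem is neither used nor reproved. A transformation carrying a wedge onto its complement is written as a product of two translations and a special conformal transformation. A single locality relation, continued across a strip, then gives the modular operator. The same formula shows that the rotation by $2\pi$ is represented trivially.

## Introduction

A net of observable algebras satisfies Haag duality for a region $\mathcal O$ if every operator commuting with the observables in $\mathcal O$ is localized in the causal complement:
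$$\mathcal R(\mathcal O)'=\mathcal R(\mathcal O').$$
Bisognano and Wichmann [1] proved this for wedges in a Wightman theory, by identifying the vacuum modular group of a wedge algebra with the boosts. Hislop and Longo [9] obtained the analogue for double cones in the free massless theory. Brunetti, Guido and Longo [4, Theorem 2.3] then showed that both properties hold for every conformal net, with no reference to fields. The case of the circle was treated independently by Gabbiani and Fröhlich [7].

The aim of this paper is to give a simpler proof of the theorem in [4], in all dimensions at once.

The shortest proof known to us is that of [4], streamlined by Florig's proof [5] of Borchers' theorem [2] and by Longo's use of standard subspaces [10]. It has four steps.

1. One proves Borchers' commutation relations between the modular group and the translations, by constructing a bounded entire function.
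2. One shows that the quotient $z(t)$ of the modular group by the boosts commutes with a set of generators of the conformal group.
3. One deduces duality from Takesaki's theorem.
4. One uses duality to get $z(t)=z(-t)$.

A general theorem for Lie groups with an Euler element has recently been given by Morinelli, Neeb and Ólafsson [12]. Other approaches work with pointlike fields, either constructed from the net [6] or given from the outset [15].

Here the modular operator is computed directly. Let $a$ and $b$ implement a translation and a special conformal transformation, both pushing the wedge into itself, and normalized so that $w=a^*ba^*$ carries the wedge onto its complement. By positivity of the energy, $a$ and $b$ can be boosted by the imaginary angle $i\pi$, which turns each into its inverse. In the word $aba$, boosting the two outer letters therefore gives $w$, while boosting the middle letter gives $w^*$. The two deformations differ by an overall boost, and locality compares them. The result is
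$$\|A^*\Omega\|^2=\langle e^{-\pi K}A\Omega,\;w^2e^{-\pi K}A\Omega\rangle ,$$
where $A$ is localized in the wedge and $K$ generates the boosts. Positivity forces $w^2=1$, and what remains says that $\Delta=e^{-2\pi K}$.

Thus steps 1, 2 and 4 are replaced by one application of the identity theorem (Lemma 2.1). The group $z(t)$ does not appear, no generating set of the conformal group is needed, and Tomita's theorem enters only in the last line of the proof of duality. The parity symmetry assumed in [4] in two dimensions is not used.

The ingredients are classical. Continuing boosted translations to a strip is the basic device of [1], [2] and [5]. The factorization of $w$ is the usual one for the Weyl element of $SL(2,\mathbb R)$, and a form of it is used in [4, Propositions 1.5 and 1.6] to generate the group. Gaussian smoothing and the passage from modular operators to duality are standard. What we have not found in the literature is the comparison of the two continuations in Lemma 2.1.

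Section 1 fixes the setting and Section 2 proves the theorem. Its statement involves the extension of the net to the conformal universe, which is constructed in Section 3 so that no lemma of [4] has to be quoted.

## 1. Conformal nets, general setting

*Geometrical preliminaries.* For $d\ge2$ let $M=\mathbb R^d$ be Minkowski space, with basis $e_0,\dots,e_{d-1}$, and put
$$q(x)=-x_0^2+x_1^2+\dots+x_{d-1}^2,\qquad W=\{x:x_1>|x_0|\},\qquad W'=-W .$$
The boosts $L_t$ of the $(x_0,x_1)$-plane are normalized by $L_te_1=\sinh t\,e_0+\cosh t\,e_1$. For $d=1$, $M$ is a light ray with coordinate $x_1$, and $q(x)=x_1^2$, $W=(0,\infty)$, $L_tx=e^tx$. In this case double cones are bounded open intervals and "space-like" means disjoint. A *wedge* is a Poincaré transform (for $d=1$, a translate) of $W$ or $W'$.

Let $\tilde{\mathcal C}$ be the universal covering of the connected conformal group. We recall the standard geometry [9, 11]. The group acts transitively, preserving causal complements, on the conformal universe $\tilde M$. This is $\mathbb R\times S^{d-1}$ for $d\geq2$ and $S^1$ for $d=1$. It contains $M$ as an open subset, and the causal complement of $W$ in $\tilde M$ is still $W'$. The family $\tilde{\mathcal K}=\{gW:g\in\tilde{\mathcal C}\}$ contains the family $\mathcal K$ of double cones of $M$. If $\mathcal O\in\mathcal K$ and $g\overline{\mathcal O}\subset M$, then $g\mathcal O\in\mathcal K$. The flow attached to a region $\mathcal O=gW$ is
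$$\Lambda^{\mathcal O}_t=g\,L_{-2\pi t}\,g^{-1}.$$

Let $\iota x=x/q(x)$ be the inversion. We use the one-parameter subgroups of $\tilde{\mathcal C}$ given by
$$\tau_sx=x+se_1,\qquad \sigma_sx=\iota\tau_s\iota\,x=\frac{x+s\,q(x)\,e_1}{q(e_1+sx)},$$
and the element
$$r=\tau_{-1}\,\sigma_1\,\tau_{-1}.$$

**1.1 Lemma.** *For $0\le s\le1$, the maps $\tau_s$ and $\sigma_s$ send $W$ into $W$, and $\sigma_s$ sends $W-e_1$ into $M$. Moreover*
$$rW=W',\qquad rL_tr^{-1}=L_{-t},\qquad r\tau_sr^{-1}=\sigma_{-s}.$$

**Proof.** $W$ is a convex cone containing $e_1$, and $q>0$ on $W$. Hence $\iota W=W$, and $\tau_s,\sigma_s$ send $W$ into itself. For $x\in W$, the denominator of $\sigma_s(x-e_1)$ is $q((1-s)e_1+sx)$, which is positive for $0\le s\le 1$. Since $q(x-e_1)=q(x)-2x_1+1$, we find
$$rx=\sigma_1(x-e_1)-e_1=\frac{x-2x_1e_1}{q(x)} .$$
So $r$ acts as $\iota$ composed with the change of sign of $x_1$, and the three relations follow. The last two hold in $\tilde{\mathcal C}$, because they are relations between one-parameter subgroups. ∎

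*Conformal nets.* As in [4], a conformal net is an inclusion preserving map $\mathcal O\mapsto\mathcal A(\mathcal O)$ from $\mathcal K$ to the von Neumann algebras on a Hilbert space $\mathcal H$, with the following properties.

- *Causality.* Algebras of space-like separated double cones commute.
- *Additivity.* If $\mathcal O=\bigcup_n\mathcal O_n$, with all regions in $\mathcal K$, then $\mathcal A(\mathcal O)=\bigvee_n\mathcal A(\mathcal O_n)$.
- *Local covariance.* There is a continuous unitary representation $U$ of $\tilde{\mathcal C}$ such that $U(g)\mathcal A(\mathcal O)U(g)^*=\mathcal A(g\mathcal O)$ for $g$ in a neighbourhood of the identity, which may depend on $\mathcal O$.
- *Positive energy.* Translations in future time-like or light-like directions have positive generators.
- *Vacuum.* There is a $U$-invariant unit vector $\Omega$, cyclic for $\bigcup_{\mathcal O}\mathcal A(\mathcal O)$.

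A local representation of the conformal group is the same thing as a representation of $\tilde{\mathcal C}$, and nothing is assumed about the centre. Scalar products are linear in the second variable.

For open $D\subset M$, let $\mathcal R(D)$ be the von Neumann algebra generated by the $\mathcal A(\mathcal O)$ with $\mathcal O\subset D$. By additivity, the double cones with $\overline{\mathcal O}\subset D$ suffice. Local covariance integrates along paths: if $g_s$, $0\le s\le 1$, is a path in $\tilde{\mathcal C}$ starting at the identity, then
$$g_sD\subset M\ \text{ for all } s\quad\Longrightarrow\quad U(g_1)\mathcal R(D)U(g_1)^*=\mathcal R(g_1D).\tag{1.1}$$
Indeed, for $\overline{\mathcal O}\subset D$ the algebra $U(g_s)^*\mathcal A(g_s\mathcal O)U(g_s)$ is locally constant in $s$, hence constant.

The *extension* of $\mathcal A$ to $\tilde M$ is the inclusion preserving map $\tilde{\mathcal A}$ on $\tilde{\mathcal K}$ that agrees with $\mathcal R$ on regions contained in $M$ and satisfies $\tilde{\mathcal A}(g\mathcal O)=U(g)\tilde{\mathcal A}(\mathcal O)U(g)^*$ for all $g$. Its existence is shown in Proposition 3.1.

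*The algebra of the wedge.* Put $\mathcal R=\mathcal R(W)$. By the Reeh-Schlieder argument [14], $\Omega$ is cyclic for $\mathcal R$. Namely, if $\psi\perp\mathcal R\Omega$ and $A$ is local, the function $y\mapsto\langle\psi,U(y)A\Omega\rangle$ of the translation $y$ vanishes on an open set. By positivity of the energy it vanishes identically, so $\psi=0$. The same holds for $\mathcal R(W')\subset\mathcal R'$, so $\Omega$ is also separating for both algebras.

Let $S=J\Delta^{1/2}$ be the closure of $A\Omega\mapsto A^*\Omega$, $A\in\mathcal R$. From modular theory we need two facts, and only for duality [3, §2.5.2]. The corresponding operator for $\mathcal R'$ is $J\Delta^{-1/2}$, and $J\mathcal RJ=\mathcal R'$ (Tomita's theorem).

We write
$$V(t)=U(L_t)=e^{itK},\qquad a=U(\tau_1),\qquad b=U(\sigma_1),\qquad w=U(r)=a^*b\,a^*,$$
$$a(t)=V(t)\,a\,V(-t),\qquad b(t)=V(t)\,b\,V(-t),$$
and $\Sigma=\{z\in\mathbb C:0\le\operatorname{Im}z\le\pi\}$. A function on $\Sigma$ is called *regular* if it is continuous on $\Sigma$ and holomorphic inside. For operator valued functions this refers to the strong topology.

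**1.2 Proposition.**

*(i) $V(t)\mathcal RV(-t)=\mathcal R$, $\ a\mathcal Ra^*\subset\mathcal R$ and $\ b\mathcal Rb^*\subset\mathcal R$.*

*(ii) $w\mathcal Rw^*=\mathcal R(W')\subset\mathcal R'$ and $wV(t)w^*=V(-t)$.*

*(iii) $a(t)$ and $b(t)$ extend to regular, contraction valued functions on $\Sigma$, with $a(i\pi)=a^*$ and $b(i\pi)=b^*$.*

**Proof.** Parts (i) and (ii) follow from Lemma 1.1 and (1.1). For $w$, apply (1.1) to the three factors of $r$ in turn.

For (iii), let $P_\pm\geq0$ be the commuting generators of the translations along $\frac12(e_0\pm e_1)$. If $d=1$, let $P_+$ generate the translations and put $P_-=0$. Since $a(t)$ implements the translation by $L_te_1$, its extension is
$$a(z)=\exp\big(ie^zP_+\big)\exp\big(-ie^{-z}P_-\big).$$
On $\Sigma$ both $e^z$ and $-e^{-z}$ have non-negative imaginary part. Hence $a(z)$ is regular and contractive, and $a(t+i\pi)=a(t)^*$. By Lemma 1.1, $b=wa^*w^*$, so $b(t)=w\,a(-t)^*w^*$. The required extension is $b(z)=w\,a(i\pi-z)\,w^*$. ∎

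## 2. The Bisognano-Wichmann property and duality

The whole argument rests on the following identity.

**2.1 Lemma.** *Let $A\in\mathcal R$, with $A\Omega$ in the domain of $e^{-\pi K}$. Then*
$$\|A^*\Omega\|^2=\langle e^{-\pi K}A\Omega,\;w^2e^{-\pi K}A\Omega\rangle .$$

**Proof.** Put $\xi=A\Omega$ and $\eta=A^*\Omega$. For real $t$ consider the unitary
$$u=a(t)\,b\,a(t)=V(t)\;a\,b(-t)\,a\;V(-t).$$
It fixes $\Omega$, and $u\mathcal Ru^*\subset\mathcal R$. Hence $uA^*u^*$ commutes with $wAw^*$. Taking the vacuum expectation of their product in both orders gives
$$\langle w\eta,u\eta\rangle=\langle u\xi,w\xi\rangle .$$
Insert the first expression for $u$ on the left and the second on the right. Since $V(-t)w=wV(t)$, we find that
$$\big\langle w\eta,\;a(z)\,b\,a(z)\,\eta\big\rangle=\big\langle a\,b(-\bar z)\,a\,V(-\bar z)\xi,\;wV(z)\xi\big\rangle\tag{2.1}$$
for real $z$.

The function $V(z)\xi=e^{izK}\xi$ is regular on $\Sigma$ by the assumption on $\xi$. The map $z\mapsto-\bar z$ preserves $\Sigma$, and it occurs only in the antilinear variable. So both sides of (2.1) are regular. By Schwarz reflection and the identity theorem, they agree on all of $\Sigma$.

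Take $z=i\pi$, so that also $-\bar z=i\pi$. As $a^*ba^*=w$ and $ab^*a=w^*$, equation (2.1) becomes
$$\langle w\eta,w\eta\rangle=\langle w^*e^{-\pi K}\xi,\;w\,e^{-\pi K}\xi\rangle ,$$
which is the claim. ∎

**2.2 Proposition.** *We have $w^2=1$, $\ \Delta=e^{-2\pi K}$ and $\ \mathcal R(W')=\mathcal R'$.*

**Proof.** For $A\in\mathcal R$ and $\varepsilon>0$, the operator
$$A_\varepsilon=(4\pi\varepsilon)^{-1/2}\int e^{-t^2/4\varepsilon}\,V(t)AV(-t)\,dt$$
lies in $\mathcal R$. It satisfies $A_\varepsilon\Omega=e^{-\varepsilon K^2}A\Omega$ and $A_\varepsilon^*\Omega=e^{-\varepsilon K^2}A^*\Omega$. The operator $C_\varepsilon=e^{-\pi K-\varepsilon K^2}$ is bounded and has dense range, and Lemma 2.1 applied to $A_\varepsilon$ gives
$$\|e^{-\varepsilon K^2}A^*\Omega\|^2=\langle C_\varepsilon A\Omega,\;w^2C_\varepsilon A\Omega\rangle .$$
The vectors $C_\varepsilon A\Omega$ are dense, so the unitary $w^2$ is positive. Hence $w^2=1$.

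Now let $\varepsilon\to0$. By monotone convergence, $A\Omega$ is in the domain of $e^{-\pi K}$ and
$$\|e^{-\pi K}A\Omega\|=\|A^*\Omega\|=\|\Delta^{1/2}A\Omega\|,\qquad A\in\mathcal R .$$
The space $\mathcal R\Omega$ is a core for $\Delta^{1/2}$ by definition. It is a core for $e^{-\pi K}$ because $(1+e^{-\pi K})\mathcal R\Omega$ contains the dense subspace $(e^{-K^2}+C_1)\mathcal R\Omega$. So $\Delta$ and $e^{-2\pi K}$ have the same closed quadratic form, and they coincide.

Finally, $\mathcal R(W')=w\mathcal Rw^*$ has modular operator $w\Delta w^*=\Delta^{-1}$. Since $\mathcal R(W')\subset\mathcal R'$, its Tomita operator is a restriction of $J\Delta^{-1/2}$. The two have the same domain, so they are equal. Thus $J$ is also the modular conjugation of $\mathcal R(W')$, and
$$\mathcal R(W')'=J\mathcal R(W')J\subset J\mathcal R'J=\mathcal R .$$
The opposite inclusion is causality. ∎

**2.3 Theorem** (Brunetti, Guido, Longo). *Let $\mathcal A$ be a conformal net in dimension $d\ge1$, and $\tilde{\mathcal A}$ its extension to $\tilde M$.*

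*(i) $\mathcal A$ satisfies essential duality: $\mathcal R(W_1)'=\mathcal R(W_1')$ for every wedge $W_1$. The extension satisfies Haag duality: $\tilde{\mathcal A}(\mathcal O)'=\tilde{\mathcal A}(\mathcal O')$ for every $\mathcal O\in\tilde{\mathcal K}$.*

*(ii) For every $\mathcal O\in\tilde{\mathcal K}$, the modular operator $\Delta_{\mathcal O}$ of $(\tilde{\mathcal A}(\mathcal O),\Omega)$ satisfies*
$$\Delta_{\mathcal O}^{it}=U(\Lambda^{\mathcal O}_t),\qquad t\in\mathbb R .$$

**Proof.** Essential duality follows from Proposition 2.2 by Poincaré covariance, which is a case of (1.1). If $\mathcal O=gW$, then $\mathcal O'=gW'$, and
$$\tilde{\mathcal A}(\mathcal O')=U(g)\mathcal R(W')U(g)^*=U(g)\mathcal R'U(g)^*=\tilde{\mathcal A}(\mathcal O)'.$$
Since $U(g)$ fixes $\Omega$, we also have
$$\Delta_{\mathcal O}^{it}=U(g)\Delta^{it}U(g)^*=U(g)V(-2\pi t)U(g)^*=U(\Lambda_t^{\mathcal O}).\qquad ∎$$

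**2.4 Remark.** The element $r$ is a half turn of the spatial sphere in $\tilde M$, so $w^2=1$ says that the rotation by $2\pi$ is represented trivially. This is the vacuum case of the conformal spin and statistics theorem, which is usually deduced from the Bisognano-Wichmann property [8, 12, 13]. Here the two are read off from the same formula.

## 3. Extension of the net to the conformal universe

Proposition 2.2 was proved inside $M$, without using $\tilde{\mathcal A}$. We now construct the extension. The path argument is adapted from [4, Lemma 1.9]. For $d\le2$ the universe is not simply connected, and the relation $w^2=1$ is what is needed in addition.

**3.1 Proposition.** *Every conformal net has a unique extension to $\tilde M$.*

**Proof.** Uniqueness is clear, since $\tilde{\mathcal C}$ is transitive on $\tilde{\mathcal K}$. For open $D\subset\tilde M$ put
$$\tilde{\mathcal A}(D)=\bigvee\{U(g)\mathcal A(\mathcal O)U(g)^*:\ \mathcal O\in\mathcal K,\ g\in\tilde{\mathcal C},\ g\mathcal O\subset D\}.$$
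This map is covariant and preserves inclusions, and $\tilde{\mathcal A}(D)\supset\mathcal R(D)$ for $D\subset M$. It remains to show that
$$g\mathcal O\subset D\subset M\quad\Longrightarrow\quad U(g)\mathcal A(\mathcal O)U(g)^*\subset\mathcal R(D).\tag{3.1}$$

Let $Q\subset\tilde{\mathcal C}$ be the stabilizer of the origin and $Q_0$ its identity component. As $\tilde{\mathcal C}$ is simply connected, $Q/Q_0\cong\pi_1(\tilde M)$, which is trivial for $d\ge3$.

For $d\le2$, the maps $\tau_s$ and $\sigma_s$ act on each light-like coordinate $x_1\pm x_0$ (on $x_1$ if $d=1$) as $x\mapsto x+s$ and $x\mapsto x/(1+sx)$. Multiplying the corresponding $2\times2$ matrices shows that the path
$$\tau_{-\tan(\theta/4)}\;\sigma_{\sin(\theta/2)}\;\tau_{-\tan(\theta/4)},\qquad0\le\theta\le\pi,$$
from the identity to $r$ consists of the rotations of $S^1$ through the angle $\theta$. So $r^2$ is the full turn. It acts trivially on $\tilde M$ and generates $Q/Q_0$. Also $U(r^2)=1$ by Proposition 2.2, so in (3.1) we may multiply $g$ by any conjugate of a power of $r^2$.

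Fix $x\in\mathcal O$ and write $g=T_{gx}\,h\,T_{-x}$, where $T_y$ is the translation by $y$ and $h\in Q$. By the above we may assume $h\in Q_0$. Choose a path $h_s$ in $Q_0$ from the identity to $h$. Then
$$g_s=T_{(1-s)x+s\,gx}\;h_s\;T_{-x}$$
joins the identity to $g$, and $g_sx\in M$ for all $s$. By compactness there is a double cone $\mathcal O_x$, with $x\in\mathcal O_x\subset\mathcal O$, such that $g_s\mathcal O_x\subset M$ for all $s$. By (1.1),
$$U(g)\mathcal A(\mathcal O_x)U(g)^*=\mathcal R(g\mathcal O_x)\subset\mathcal R(D).$$
Countably many $\mathcal O_x$ cover $\mathcal O$, so additivity gives (3.1). ∎
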